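# Fujita versus Glassey: the critical exponent for scale-invariant waves with a derivative non-linearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical exponent for the wave equation with scale-invariant damping and mass and non-linearity $|u_t|^p$. It is the larger of a shifted Glassey exponent and an exponent of Fujita type. The first was the expected answer, but the second dominates when the discriminant of the equation is large. Blow-up is proved in every dimension, including the critical case. Global existence is proved for general small compactly supported data if $n\le3$, and for radial data and $p<n/(n-2)$ if $n\ge4$. Apart from one value of the discriminant, we also obtain the sharp order of the lifespan. A change of variables then gives the critical exponent in decelerating FLRW space-times.

## 1. Introduction

The aim of this paper is to decide which powers $p>1$ admit global small solutions of

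$$
\begin{cases}
Lu:=u_{tt}-\Delta u+\dfrac{\mu}{t}u_t+\dfrac{\nu^2}{t^2}u=t^k|u_t|^p, & t>1,\ x\in\mathbb R^n,\\[4pt]
u(1,x)=\varepsilon u_0(x),\quad u_t(1,x)=\varepsilon u_1(x),
\end{cases}\tag{1.1}
$$

where $\mu,\nu\ge0$ and $k\in\mathbb R$. The main case is $k=0$. We keep the factor $t^k$ because it appears after a change of the time variable. The answer depends on the discriminant

$$\delta:=(\mu-1)^2-4\nu^2,$$

on which we impose no restriction.

We first recall what is known for $k=0$. If $\mu=\nu=0$, the relevant number is the Glassey exponent $p_G(n)=1+\frac2{n-1}$. For blow-up when $p\le p_G(n)$, see John [9] and Zhou [20]. Global existence for $p>p_G(n)$ is due to Hidano–Tsutaya [6] and Tzvetkov [18] for $n=2,3$. Hidano–Wang–Yokoyama [7] proved it for radial data and $p<n/(n-2)$ in higher dimensions.

With damping and no mass, Lai and Takamura [11] proved blow-up for $p\le p_G(n+2\mu)$. Palmieri and Tu [16] reached $p_G(n+\mu)$ for $\delta\ge1$. Hamouda and Hamza [3, 4] obtained this range for all $\delta\ge0$, and Hamza [5] recently removed the sign condition on $\delta$. These works made $p_G(n+\mu)$ the candidate for the critical exponent. To our knowledge, no blow-up result beyond this value was available, and no matching existence theorem for general $\mu$ and $\nu$. Tsutaya and Wakasugi [17] obtained blow-up results of the same kind in FLRW space-times.

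For the non-linearity $|u|^p$, Palmieri and Reissig [15] exhibited a competition between a Strauss exponent and a Fujita exponent. They change variables so that the model becomes a wave equation with a weighted non-linearity. They then derive two lower bounds, one from the spatial mean and one from plane waves with a Bessel time factor, and insert both into a single ordinary differential inequality.

We find a similar competition for (1.1), with a second, previously missing, branch of the blow-up region. We then show that the two branches together are sharp.

### 1.1. Notations

We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. Constants may depend on $n,\mu,\nu,k,p$ and the data, but not on $\varepsilon$ or the length of the time interval. We put $p'=p/(p-1)$, $\partial=(\partial_t,\nabla)$ and $\Box=\partial_t^2-\Delta$.

The data are real, smooth and supported in $\{|x|\le R\}$ for some $R>0$. Let $\mathcal C=\{t\ge1,\ |x|\le R+t-1\}$. A *solution* on $[1,T)$ is a function $u\in C([1,T);H^1)\cap C^1([1,T);L^2)$ with these properties:

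- it is supported in $\mathcal C$, and $u_t\in L^p_{\rm loc}([1,T)\times\mathbb R^n)$;
- it takes the data and satisfies the equation in the sense of distributions.

The *lifespan* $T_\varepsilon$ is the supremum of all $T$ for which a solution exists.

### 1.2. Main results

Set

$$
\kappa_G=\frac{n+\mu-1}{2},\qquad \kappa_F=n+\frac{\mu+1-\operatorname{Re}\sqrt\delta}{2},\qquad \kappa_*=\min\{\kappa_G,\kappa_F\}.
$$

Then $\kappa_F<\kappa_G$ exactly when $\delta>(n+2)^2$. Put $\lambda_*=1+k-\kappa_*(p-1)$ and

$$
\mathcal T(\varepsilon,C)=\begin{cases}C\varepsilon^{-(p-1)/\lambda_*}&\text{if }\lambda_*>0,\\ \exp\big(C\varepsilon^{-(p-1)}\big)&\text{if }\lambda_*=0.\end{cases}
$$

**Theorem 1.1.** *Let $n\ge1$ and $\lambda_*\ge0$. Assume that $u_0,u_1\ge0$ are not both zero. Then $T_\varepsilon\le\mathcal T(\varepsilon,C)$ for some $C>0$ and all $0<\varepsilon\le1$.*

For the existence theorem we assume

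$$
n\le3,\qquad\text{or}\qquad n\ge4,\ \text{the data are radial, and } p<\tfrac n{n-2}.\tag{H}
$$

**Theorem 1.2.** *Assume (H). There are $\varepsilon_0,c_0>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$.*

1. *If $\lambda_*<0$, then (1.1) has a global solution.*
2. *If $\lambda_*\ge0$ and $\delta\ne(n+2)^2$, then $T_\varepsilon\ge\mathcal T(\varepsilon,c_0)$.*

We call $p_c$ *critical* if nonnegative nontrivial data blow up for $1<p\le p_c$, while small data give global solutions for $p>p_c$ under (H). We use the convention $1/0=\infty$.

**Corollary 1.3.** *For $k=0$ the critical exponent of (1.1) is*

$$
p_c=\max\Big\{p_G(n+\mu),\ 1+\frac{2}{2n+\mu+1-\operatorname{Re}\sqrt\delta}\Big\}.
$$

*In particular, $p_c=\max\{p_G(n+\mu),\,1+\frac1{n+1}\}$ when $\nu=0$.*

**Remark 1.4.** Thus $p_G(n+\mu)$ is critical if and only if $\delta\le(n+2)^2$. Without mass, this means $\mu\le n+3$. The number $1+\frac1{n+1}$ is familiar from the heat equation with source $|\nabla u|^p$ [13]. Exponents of Fujita type also occur in [17], for the source $|\nabla u|^p$.

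**Corollary 1.5.** *Let $n\le3$, $0\le\ell<1$ and $\mu\ge\ell$. The critical exponent of*

$$u_{tt}-t^{-2\ell}\Delta u+\frac\mu t u_t=|u_t|^p,\qquad t>1,\tag{1.2}$$

*is*

$$1+\max\Big\{\frac2{(1-\ell)(n-1)+\mu+\ell},\ \frac1{n(1-\ell)+1}\Big\}.$$

For $\mu=n\ell$, (1.2) is the wave equation of the FLRW metric $-dt^2+t^{2\ell}dx^2$. In the Einstein–de Sitter universe ($n=3$, $\ell=2/3$) the critical exponent is $8/5$.

## 2. Overview of the approach

The blow-up proof uses a differential inequality that takes the place of Kato's lemma in [15]. The formal adjoint of $L$ is

$$L^*\zeta=\zeta_{tt}-\Delta\zeta-(\mu\zeta/t)_t+\nu^2t^{-2}\zeta.$$

Let $\zeta$ be smooth and vanish from some time inside the interval of existence onwards. Every solution satisfies

$$
\varepsilon\mathcal D(\zeta)+\iint t^k|u_t|^p\zeta=\iint u\,L^*\zeta,\qquad
\mathcal D(\zeta)=\int\big(u_1\zeta+u_0(\mu\zeta-\zeta_t)\big)\big|_{t=1}dx.\tag{2.1}
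$$

To replace $u$ by $u_t$ on the right, we introduce

$$
\Xi:=\int_t^\infty L^*\zeta\,dt'=-\zeta_t+\frac\mu t\zeta+\int_t^\infty\big(\nu^2t'^{-2}\zeta-\Delta\zeta\big)dt'.\tag{2.2}
$$

Fix a smooth nonincreasing function $\eta_0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\eta$ be an integer power of $\eta_0$ with exponent at least $2p'$. Then $|\eta'|+|\eta''|\lesssim\eta^{1/p}$. Put $\eta_T(t)=\eta(t/T)$.

**Lemma 2.1.** *Let $\psi>0$ be smooth with $\mathcal D(\psi)>0$, let $\kappa\in\mathbb R$, and put $\lambda=1+k-\kappa(p-1)$. Suppose that for every $T>2$ there is a smooth $\zeta$ such that, uniformly in $T$:*

- *(i) $\zeta\ge\psi\eta_T$, $\ \zeta=\psi$ for $t\le T/2$, and $\zeta=0$ for $t\ge2T$;*
- *(ii) $\Xi=0$ for $t\le T/2$, and $|\Xi|\lesssim T^{-1}\psi\,\eta_T^{1/p}$ in $\mathcal C$;*
- *(iii) $\iint_{\mathcal C\cap\{T/2\le t\le2T\}}\psi\lesssim T^{1+\kappa}$.*

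*Then $\int_2^{T}t^{\lambda-1}dt\lesssim\varepsilon^{1-p}$ whenever $2<T<T_\varepsilon/2$.*

*Proof.* Set

$$
J(T)=\iint_{t\ge T/2}t^k|u_t|^p\psi\eta_T,\qquad W(T)=\varepsilon+\int_2^TJ(\rho)\frac{d\rho}\rho .
$$

We have $\eta_\rho\le\eta_T$ for $\rho\le T$. A given time $t$ contributes to $J(\rho)$ only if $t/2\le\rho\le2t$. Hence

$$W(T)\le\varepsilon+\log4\iint t^k|u_t|^p\psi\eta_T.$$

By (ii), the right side of (2.1) equals $\iint u_t\,\Xi$. Therefore (i)–(iii) and Hölder's inequality give

$$W(T)\lesssim T^{-1-k/p+(1+\kappa)/p'}J(T)^{1/p}.$$

Since $J=TW'$, this says $W'\gtrsim T^{\lambda-1}W^p$. Integrate, using $W(2)=\varepsilon$. ∎

The auxiliary function $W$ is a device of Ikeda and Sobajima [8]. In Section 3 we apply the lemma with $\kappa=\kappa_G$ and with $\kappa=\kappa_F$.

For existence we must show that $u_t$ decays at the rate $t^{-\kappa_*}$. The power $p$ may be close to $1$, so the non-linearity cannot be differentiated twice. In Section 4 we map the light cone onto a cylinder, where the decay estimate becomes an ordinary Sobolev estimate that can be interpolated. In Section 5 we solve the equation there, with slightly more than $3/2$ derivatives when $n\le3$.

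## 3. Blow-up

Throughout the rest of the paper, $c=(1-\delta)/4$.

### 3.1. Plane waves

Put

$$w(t)=\sqrt{2at/\pi}\,K_{\sqrt\delta/2}(at),\qquad \varphi=t^{\mu/2}w,\qquad \psi=\varphi(t)e^{ax_1},$$

where $K$ is the modified Bessel function. The function $w$ is real and solves $w''=(a^2-ct^{-2})w$, so $L^*\psi=0$. Moreover,

$$w=e^{-at}\big(1+O(\tfrac1{at})\big),\qquad w'=-ae^{-at}\big(1+O(\tfrac1{at})\big).$$

Fix $a$ so large that, for $t\ge1$,

$$
\varphi\asymp t^{\mu/2}e^{-at},\qquad \Lambda:=-\varphi'+\mu\varphi/t\asymp\varphi,\qquad A:=a^2-\nu^2t^{-2}\ge1.
$$

Then $\mathcal D(\psi)>0$ for the data of Theorem 1.1, and $\Lambda'=-A\varphi$. Following an idea of Lai and Tu [12], we cut off a primitive:

$$
\zeta=-\frac{(\Lambda\eta_T)'}{A}\,e^{ax_1}=\Big(\varphi\eta_T-\frac{\Lambda\eta_T'}A\Big)e^{ax_1}.
$$

Condition (i) holds because $\eta_T'\le0$. Formula (2.2) gives

$$
\Xi=\Big(-\varphi\eta_T'+\Big(\frac{\Lambda\eta_T'}A\Big)'-\frac{\mu\Lambda\eta_T'}{tA}\Big)e^{ax_1},
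$$

which proves (ii). Integrating first over the hyperplanes $x_1=\text{const}$, we find

$$\int_{|x|\le t+R}e^{ax_1}dx\lesssim t^{(n-1)/2}e^{at}.$$

So (iii) holds with $\kappa=\kappa_G$. Lemma 2.1 now proves Theorem 1.1 for $\delta\le(n+2)^2$. This is the range covered by [3, 4, 5, 16].

### 3.2. The spatial mean

Now let $\delta>(n+2)^2$. Then $\mu>1$. Put $\sigma=(\mu-1-\sqrt\delta)/2$ and $\psi=t^{1+\sigma}$. We have $L^*\psi=0$ and $\mu-1-\sigma>0$. Hence

$$\mathcal D(\psi)=\int\big(u_1+(\mu-1-\sigma)u_0\big)dx>0.$$

Condition (iii) holds with $\kappa=n+1+\sigma=\kappa_F$.

The natural choice $\zeta^0=\psi\eta_T$ does not satisfy (ii). Indeed, $L^*\zeta^0$ is supported in $T\le t\le2T$, and (2.2) at $t=T$ gives

$$
\int L^*\zeta^0dt=c_1T^\sigma,\qquad c_1=\mu-1-\sigma+\nu^2\int_1^2t^{\sigma-1}\eta(t)\,dt>0.
$$

We cancel this integral with a *nonnegative* plane corrector. Choose $0\le\omega\in C_c^\infty((\frac12,1))$ with $\int\omega=1$, and define $b\ge0$ by $b^2=\nu^2\int t^{-2}\omega\,dt$. Let

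$$h(z)=\frac{\cosh bz-1}{b^2},$$

with $h(z)=z^2/2$ if $b=0$. Then $h\ge0$ and $h''-b^2h=1$. Define

$$\zeta^1=c_1T^{1+\sigma}\omega(t/T)\,h(x_1/T).$$

It satisfies

$$\int L^*\zeta^1dt=c_1T^\sigma(b^2h-h'')=-c_1T^\sigma\qquad\text{for every }x.$$

Thus $\zeta=\zeta^0+\zeta^1$ satisfies (i), and $\Xi=0$ for $t\le T/2$.

For $T/2\le t\le2T$ and $|x|\le 2T+R$ we have $|L^*\zeta|\lesssim T^{\sigma-1}\eta_T^{1/p}$. Since $\eta_T$ is nonincreasing, it follows that $|\Xi|\lesssim T^\sigma\eta_T^{1/p}$. This is (ii), and Lemma 2.1 completes the proof of Theorem 1.1. ∎

## 4. Estimates for the inhomogeneous linear equation

### 4.1. The change of variables

If $v=t^{\mu/2}u$, then $Lu=t^{-\mu/2}Pv$, where $P=\Box+ct^{-2}$. Put

$$
\theta=t+R+1,\qquad q=\theta-|x|,\qquad \tau=\log\frac\theta{R+2},\qquad y=\frac x\theta .
$$

Thus $\mathcal C=\{t\ge1,\ q\ge2\}$ and $t\asymp\theta\asymp e^\tau$.

Write $|y|=\tanh z$, and give the ball $B=\{|y|<1\}$ the metric $dz^2+\tanh^2z\;g_{\mathbb S^{n-1}}$. For $n=1$ this is the real line. The metric is smooth and complete, and it has bounded geometry. Its volume element is $dy/(1-|y|^2)$. Hence, at each fixed time,

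$$
\|g\|_*:=\|q^{-1/2}g\|_{L^2(|x|<\theta)}\asymp\theta^{(n-1)/2}\|g\|_{L^2(B)}.\tag{4.1}
$$

Let $Z$ denote any of the following vector fields of Klainerman [10]:

$$
S=\theta\partial_t+x\cdot\nabla=\partial_\tau,\qquad
L_i=\theta\partial_{x_i}+x_i\partial_t=y_i\partial_\tau+\partial_{y_i}-y_i\,y\cdot\partial_y .
$$

On the cylinder $[0,\infty)\times B$ these fields have bounded covariant derivatives. Also $\sum_i|(L_i-y_iS)g|^2=|\nabla_Bg|^2$. So, if $D$ denotes the covariant derivative on the cylinder and $Z^I$ a product of $|I|$ fields,

$$
\sum_{|I|\le d}|Z^Ig|\asymp\sum_{j\le d}|D^jg|.\tag{4.2}
$$

### 4.2. Two basic estimates

Take $\alpha=0$ if $n\le3$, and fix $\alpha\in(0,1)$ if $n\ge4$. Let $Q_j=[j,j+1]\times B$. For smooth $v,F$ supported in $\{q\ge1\}$, put $V=\theta^{(n-1)/2}(|\partial v|+|v|/\theta)$ and

$$
\begin{aligned}
\mathbf a_j(v)&=\sup_{j\le\tau\le j+1}\|V\|_{L^2(B)}+\||y|^{-\alpha/2}V\|_{L^2(Q_j)},&
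\mathbf b_j(v)&=\sup_{j\le\tau\le j+1}\theta^{-1}\|v\|_*,\\
\mathbf f_j(F)&=\||y|^{\alpha/2}\theta^{(n+1)/2}F\|_{L^2(Q_j)},&
\mathbf e(v)&=\|\partial v(1,\cdot)\|_{L^2(\mathbb R^n)}.
\end{aligned}
$$

By (4.1) and $|Zv|\lesssim\theta|\partial v|$,

$$
\mathbf f_j(t^{-2}v)\lesssim\mathbf b_j(v),\qquad \mathbf b_j(Zv)\lesssim\mathbf a_j(v).\tag{4.3}
$$

**Lemma 4.1.** *We have $\mathbf a_j(v)\lesssim\mathbf e(v)+\sum_{i\le j}\mathbf f_i(\Box v)$.*

*Proof.* Let $F=\Box v$, $E=\|\partial v\|_*$ and $\bar E=\sup_{\tau\le j+1}E$. Integration by parts in $r=|x|$ gives the Hardy inequality $\|v/q\|_*\le\|\nabla v\|_*$. So $\|V\|_{L^2(B)}\lesssim E$.

The weight $q^{-1}$ has a favourable sign, like Alinhac's ghost weight [1]:

$$
\frac{d}{dt}E^2=2\int q^{-1}v_tF\,dx-\int q^{-2}\big(|\partial v|^2+2v_tv_r\big)dx\le2\int q^{-1}|v_t||F|\,dx.
$$

With $\mathbf l_i=\||y|^{-\alpha/2}V\|_{L^2(Q_i)}$, it follows that

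$$\bar E^2\lesssim\mathbf e(v)^2+\sum_{i\le j}\mathbf l_i\,\mathbf f_i(F).$$

It therefore suffices to show that $\mathbf l_i\lesssim\bar E+\mathbf f_i(F)$ for $i\le j$.

This is clear if $\alpha=0$. For $\alpha>0$ it is clear in the region $|y|\ge1/4$. For the remaining region, take a cutoff $\chi_0(y)$ equal to $1$ for $|y|\le1/4$ and supported in $|y|\le1/2$. On its support $q\asymp\theta$, and

$$|[\Box,\chi_0]v|\lesssim\theta^{-1}\big(|\partial v|+|v|/\theta\big).$$

Apply (B.1) to $\chi_0v$ on $Q_i$, with $\Theta\asymp e^i$, and divide by $\Theta^{1/2}$. This bounds the contribution of $\partial v$ to $\mathbf l_i$ by $C(\bar E+\mathbf f_i(F))$. The contribution of $v/\theta$ is $O(\bar E)$, because $\|\chi_0v/|x|\|_{L^2}\lesssim\|\nabla(\chi_0v)\|_{L^2}$. ∎

The potential $ct^{-2}$ is not small, so we estimate $\mathbf b_j$ separately. Choose

$$\beta=\max\Big\{\tfrac12\operatorname{Re}\sqrt\delta,\ \tfrac{n+1}2\Big\}\qquad\text{if }\delta\ne(n+2)^2.$$

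If $\delta=(n+2)^2$, choose any $\beta>\frac{n+2}2$. Set

$$
\gamma_1=\beta-\tfrac{n+2}2\neq0,\qquad\gamma=\max\{\gamma_1,0\},\qquad\kappa=\kappa_G-\gamma.\tag{4.4}
$$

Then $\kappa=\kappa_*$ if $\delta\ne(n+2)^2$. In the remaining case, $\kappa$ can be any number below $\kappa_*$.

**Lemma 4.2.** *We have $\mathbf b_j(v)\lesssim e^{\gamma_1j}\mathbf e(v)+\sum_{i\le j}e^{\gamma_1(j-i)}\mathbf f_i(Pv)$.*

*Proof.* Since $v$ vanishes for $|x|\ge\theta$,

$$
\|v\|^2_{\dot H^{1/2}}\gtrsim\int_{|x|<\theta}|v(x)|^2\int_{|x'|>\theta}\frac{dx'}{|x-x'|^{n+1}}\,dx\gtrsim\|v\|_*^2.\tag{4.5}
$$

We estimate the left side by the Fourier transform, with the usual two zones (cf. [19]). Let $g$ solve $g''+(|\xi|^2+ct^{-2})g=0$.

In the zone $t|\xi|\ge1$, the quantity $|\xi||g|+|g'|$ grows by at most a constant factor, because $t^{-2}|\xi|^{-1}$ has bounded integral there.

In the zone $t|\xi|\le1$, the vector $(g,tg')$ solves a first order system in the variable $\log t$. Its matrix is a constant matrix with eigenvalues $(1\pm\sqrt\delta)/2$, plus an integrable error $O(t^2|\xi|^2)$.

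Gronwall's inequality therefore gives, for $1\le t_0\le t$,

$$
|g(t)|\lesssim\begin{cases}|g(t_0)|+|\xi|^{-1}|g'(t_0)|,&t_0|\xi|\ge1,\\[2pt]
\big(t_0\max\{|\xi|,t^{-1}\}\big)^{-\frac12-\beta}\big(|g(t_0)|+t_0|g'(t_0)|\big),&t_0|\xi|\le1.\end{cases}\tag{4.6}
$$

Let $w$ solve $Pw=0$ with data $(0,F)$ at time $t_0$, where $F$ is supported in $\{q\ge1\}$. Since $\beta>n/2$, (4.6) implies

$$
\|w(t)\|_{\dot H^{1/2}}^2\lesssim\int_{t_0|\xi|\ge1}\frac{|\hat F|^2}{|\xi|}d\xi+t_0^{1-n}\Big(\frac t{t_0}\Big)^{2\beta-n}\|F\|_{L^1}^2.
$$

We use the Hardy inequality $\|F\|_{\dot H^{-\alpha/2}}\lesssim\||x|^{\alpha/2}F\|_{L^2}$ in the first term and the Cauchy–Schwarz inequality in the second. This bounds the right side by

$$Ct_0\,(t/t_0)^{2\beta-n}\||y|^{\alpha/2}F\|_{L^2}^2.$$

Since $q\lesssim t_0$ at time $t_0$, we conclude that

$$t^{-1}\|w(t)\|_{\dot H^{1/2}}\lesssim(t/t_0)^{\gamma_1}\||y|^{\alpha/2}F\|_*.$$

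In the same way, (4.6) and Poincaré's inequality bound the contribution of the data of $v$ at $t=1$ by $Ct^{\gamma_1}\mathbf e(v)$. The lemma follows from Duhamel's formula, (4.1) and (4.5). ∎

### 4.3. The solution operator on the cylinder

Fix $N\in\{1,2,\dots,\infty\}$. On $\Omega_N=[0,N]\times B$ define

$$
\|f\|_X=\sup_\tau\|f\|_{L^2(B)}+\sup_{j<N}\||y|^{-\alpha/2}f\|_{L^2(Q_j)},\qquad
\|G\|_Y=\sum_{j<N}\||y|^{\alpha/2}G\|_{L^2(Q_j)}.
$$

Let $\|f\|_{X^d}=\sum_{j\le d}\|D^jf\|_X$, and define $Y^d$ in the same way.

Choose a smooth $\chi$ with $\chi(q)=0$ for $q\le1$ and $\chi(q)=1$ for $q\ge2$. The function $\chi(q)$ has bounded derivatives on the cylinder. Define a linear operator $\mathcal A$ by

$$
\mathcal AG=\theta^\kappa u_t,\qquad\text{where }Lu=\theta^{-\kappa-1}\chi(q)G,\quad u=u_t=0\text{ at }t=1.
$$

It preserves radial symmetry and the property of being supported in $\mathcal C$. Also let $f_0=\theta^\kappa u_t^0$, where $Lu^0=0$ and $u^0$ has the data of (1.1).

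**Proposition 4.3.** *For $d=0,1,2$, uniformly in $N$, we have $\|f_0\|_{X^d}\lesssim\varepsilon$ and*

$$
\|\mathcal AG\|_{X^d}\lesssim\|G\|_{Y^d}+\sum_{j<d}\ \sup_{\tau\le1}\|D^jG\|_{L^2(B)}.\tag{4.7}
$$

*If $\alpha=0$, the last sum may be omitted.*

*Proof.* By approximation we may assume that $G$ is smooth. Consider a smooth solution of $Pv=F$ supported in $\{q\ge1\}$, and put

$$
\mathcal N=\sum_{|I|\le d}\Big(\mathbf e(Z^Iv)+\sum_{i<N}e^{-\gamma i}\,\mathbf f_i(Z^IF)\Big).
$$

We claim that

$$\mathbf a_j(Z^Iv)\lesssim e^{\gamma j}\mathcal N\qquad(|I|\le d,\ j<N).\tag{4.8}$$

We have $[\Box,S]=2\Box$, $[\Box,L_i]=0$ and $Z^J(t^{-2})=O(t^{-2})$. Hence

$$
|PZ^Iv|\lesssim\sum_{|J|\le|I|}|Z^JF|+t^{-2}\sum_{|J|<|I|}|Z^Jv|.\tag{4.9}
$$

Lemma 4.1 and (4.3) then yield

$$
\mathbf a_j(Z^Iv)\lesssim e^{\gamma j}\mathcal N+\sum_{|J|\le|I|}\sum_{i\le j}\mathbf b_i(Z^Jv).\tag{4.10}
$$

*Case $\gamma_1<0$.* Apply Lemma 4.2 to $Z^Iv$ and sum over $j$. By (4.3) and (4.9),

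$$\sum_{j<N}\mathbf b_j(Z^Iv)\lesssim\mathcal N+\sum_{|J|<|I|}\sum_{j<N}\mathbf b_j(Z^Jv).$$

By induction on $|I|$, all these sums are $O(\mathcal N)$. Now (4.10) gives (4.8).

*Case $\gamma_1>0$.* Lemma 4.2 gives $\mathbf b_j(v)\lesssim e^{\gamma j}\mathcal N$. So (4.10) proves (4.8) for $|I|=0$. If (4.8) holds below some order, then (4.3) gives $\mathbf b_i(Z^Jv)\lesssim e^{\gamma i}\mathcal N$ up to that order. Summing the geometric series in (4.10) completes the induction.

To deduce (4.7), take $v=t^{\mu/2}u$. Then

$$
\theta^\kappa u_t=\Big(\frac\theta t\Big)^{\mu/2}\theta^{\frac{n-1}2-\gamma}\Big(v_t-\frac{\mu v}{2t}\Big),\qquad
\theta^{\frac{n+1}2-\gamma}F=\Big(\frac t\theta\Big)^{\mu/2}\chi(q)G.
$$

Each commutator $[Z,\partial]$ is a constant linear combination of the components of $\partial$. So (4.2) and (4.8) give $\|\theta^\kappa u_t\|_{X^d}\lesssim\mathcal N$, and the source terms in $\mathcal N$ are $O(\|G\|_{Y^d})$.

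For zero data, $v_{tt}=F$ and $v_{ttt}=F_t$ at $t=1$. Thus the terms $\mathbf e(Z^Iv)$ are bounded by the last sum in (4.7). If $\alpha=0$, that sum is $O(\|G\|_{H^d(Q_0)})$ by the trace theorem, hence $O(\|G\|_{Y^d})$. Finally, $\mathcal N\lesssim\varepsilon$ for $v=t^{\mu/2}u^0$. ∎

## 5. Existence

With $\kappa$ as in (4.4), put

$$
\lambda=1+k-\kappa(p-1),\qquad m=\theta^{\lambda/2},\qquad M^2=\sum_{0\le j<N}e^{\lambda j}.
$$

If $f=\theta^\kappa u_t$, then $t^k|u_t|^p=\theta^{-\kappa-1}(t/\theta)^km^2|f|^p$. The factor $(t/\theta)^k$ has bounded derivatives on the cylinder. We absorb it into $\mathcal A$, which does not affect Proposition 4.3. It then suffices to find a fixed point, supported in $\mathcal C$, of

$$\Phi(f)=f_0+\mathcal A(m^2|f|^p).$$

We shall show that there is $c_2>0$, independent of $N$, such that a fixed point exists on $\Omega_N$ whenever

$$M^2\varepsilon^{p-1}\le c_2.\tag{5.1}$$

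### 5.1. Dimensions $n\le3$

Here $\alpha=0$. Fix $s$ with $\frac32<s<\min\{2,p+\frac12\}$. For $d=0,2$, the definitions and the Cauchy–Schwarz inequality give

$$
\|mH\|_{Y^d}\lesssim M\|H\|_{H^d(\Omega_N)},\qquad\|mf\|_{H^d(\Omega_N)}\lesssim M\|f\|_{X^d}.
$$

By Proposition 4.3, for $d=0,2$ and each fixed $\tau$,

$$
\|\mathcal A(mH)(\tau)\|_{H^d(B)}\lesssim M\|H\|_{H^d(\Omega_N)},\qquad
\|m\mathcal A(mH)\|_{H^d(\Omega_N)}\lesssim M^2\|H\|_{H^d(\Omega_N)}.\tag{5.2}
$$

By interpolation, (5.2) also holds for $d=s$. The constants are uniform in $N$, since $B$ has bounded geometry and functions extend across $\tau=0$ and $\tau=N$ by a higher order reflection.

This extension is also bounded on $L^\infty$. We may therefore apply Lemma A.1 in a uniformly locally finite family of charts, on each of which $m$ is comparable to a constant. Summing squares gives

$$
\|m|f|^p\|_{H^s(\Omega_N)}\lesssim\|f\|_{L^\infty}^{p-1}\|mf\|_{H^s(\Omega_N)}.\tag{5.3}
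$$

Define

$$\|f\|_{\mathcal X}=\|f\|_{L^\infty(\Omega_N)}+M^{-1}\|mf\|_{H^s(\Omega_N)}.$$

Since $s>n/2$, we have $H^s(B)\subset L^\infty(B)$. So Proposition 4.3, (5.2) and (5.3) give

$$\|\Phi(f)\|_{\mathcal X}\le C_0\varepsilon+CM^2\|f\|_{\mathcal X}^p.$$

The case $d=0$ of (5.2) gives

$$
\|m(\Phi(f)-\Phi(g))\|_{L^2}\le CM^2\big(\|f\|_{L^\infty}+\|g\|_{L^\infty}\big)^{p-1}\|m(f-g)\|_{L^2}.
$$

Consider the real functions supported in $\mathcal C$ with $\|f\|_{\mathcal X}\le2C_0\varepsilon$. By weak lower semicontinuity, they form a complete space for the metric $\|m(f-g)\|_{L^2}$. Under (5.1), $\Phi$ is a contraction of this space.

### 5.2. Radial solutions for $n\ge4$

Take $\alpha=(n-2)(p-1)/2$, which lies in $(0,1)$ by (H). As in [7], we combine a radial Sobolev inequality with the local energy estimate.

A radial function $f\in H^1(B)$ satisfies $|f(y)|\lesssim|y|^{-(n-2)/2}\|f\|_{H^1(B)}$. Near the origin this is the usual radial estimate, and away from it, it is the one-dimensional Sobolev inequality. Hence

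$$|f|^{p-1}\lesssim|y|^{-\alpha}\|f\|_{X^1}^{p-1}.$$

The chain rule now gives, for radial $f$ and $g$,

$$
\|m^2|f|^p\|_{Y^1}\lesssim M^2\|f\|_{X^1}^p,\qquad
\|m^2(|f|^p-|g|^p)\|_Y\lesssim M^2\big(\|f\|_{X^1}+\|g\|_{X^1}\big)^{p-1}\|f-g\|_X.
$$

Also, $H^1(B)\subset L^{2p}(B)$ implies

$$\sup_{\tau\le1}\|m^2|f|^p\|_{L^2(B)}\lesssim\|f\|_{X^1}^p.$$

Consider the radial functions supported in $\mathcal C$ with $\|f\|_{X^1}\le2C_0\varepsilon$. They form a complete space for the metric of $X$. By Proposition 4.3, $\Phi$ is a contraction of this space under (5.1).

### 5.3. Conclusion

In both cases the source $\theta^{-\kappa p}t^k|f|^p$ is locally bounded in time with values in $L^2$. The corresponding linear solution $u$ is therefore in $CH^1\cap C^1L^2$ and is supported in $\mathcal C$. It satisfies $\theta^\kappa u_t=f$, so it solves (1.1) at least for $t<e^N$.

If $\lambda_*<0$, we can choose $\kappa$ so that $\lambda<0$. Then $M$ is finite for $N=\infty$, and (5.1) holds for small $\varepsilon$.

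If $\lambda_*\ge0$ and $\delta\ne(n+2)^2$, then $\lambda=\lambda_*$. We have $M^2=N$ for $\lambda=0$ and $M^2\asymp e^{\lambda N}$ for $\lambda>0$. Taking the largest $N$ allowed by (5.1) proves Theorem 1.2. ∎

## 6. Proof of the corollaries

For $k=0$, the inequality $\lambda_*<0$ means $p>1+1/\kappa_*$. This gives Corollary 1.3. If $\nu=0$, then $\kappa_F=n+\min\{1,\mu\}$, and $\kappa_F<\kappa_G$ exactly when $\mu>n+3$. For $n\ge4$ we have $\kappa_*\ge(n-1)/2$, so $p_c<n/(n-2)$ and the existence range in (H) is not empty.

For Corollary 1.5 we use the change of time and space variables from [15]:

$$t'=t^{1-\ell},\qquad x'=(1-\ell)x.$$

After multiplying $u$ by a positive constant, (1.2) becomes (1.1) with

$$
\text{damping coefficient }\ \frac{\mu-\ell}{1-\ell}\ge0,\qquad\nu=0,\qquad k=\frac{\ell(2-p)}{1-\ell}.
$$

The signs of the data are preserved. A direct computation gives

$$
(1-\ell)\lambda_*=1-(p-1)\min\Big\{\frac{(1-\ell)(n-1)+\mu+\ell}2,\ n(1-\ell)+1\Big\}.
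$$

Theorems 1.1 and 1.2 now apply. ∎

## 7. Concluding remarks and open problems

The numbers $\kappa_G$ and $\kappa_F$ are the decay rates of $u_t$ near the light cone and in its interior. The slower of the two decides whether small solutions survive. For $n\le3$, the global solutions constructed above satisfy $\|u_t(t)\|_{L^\infty}\lesssim\varepsilon t^{-\kappa}$, with $\kappa$ as in (4.4).

Two questions are not settled here.

First, for $n\ge4$ our existence theorem needs radial data and $p<n/(n-2)$. The argument of Section 5.1 requires $s>n/2$, while the non-linearity allows only $s<p+\frac12$.

Second, for $\delta=(n+2)^2$ we have determined the critical exponent but not the exact order of the lifespan. In this case the lower bound is proved only with $\kappa_*$ replaced by an arbitrary smaller number.

## Appendix A. Powers of Sobolev functions

The following estimate belongs to the theory of composition operators; see Bourdaud, Moussai and Sickel [2]. We include a proof, which uses the decomposition into intervals of monotonicity from that theory.

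**Lemma A.1.** *Let $p>1$ and $\frac32<s<\min\{2,p+\frac12\}$. For real $g\in H^s(\mathbb R^d)\cap L^\infty$,*

$$\||g|^p\|_{H^s}\lesssim\|g\|_{L^\infty}^{p-1}\|g\|_{H^s}.$$

*Proof.* By homogeneity we may assume $|g|\le1$. The $H^s$ norm is equivalent to the sum of the $H^s$ norms in the coordinate directions, so we may also assume $d=1$. Then $g\in C^1$, and $g'$ tends to $0$ at infinity.

Put $\vartheta=s-1$, $\Gamma(z)=p|z|^{p-1}\operatorname{sgn}z$, and

$$\mathcal G(x)^2=\int|g'(x+h)-g'(x)|^2|h|^{-1-2\vartheta}dh.$$

Then $\|\mathcal G\|_{L^2}\lesssim\|g\|_{H^s}$. Since $(|g|^p)'=\Gamma(g)g'$ and $\Gamma(g)$ is bounded, it suffices to show that

$$
\int|g'(x)|^2\int\frac{|\Gamma(g(x+h))-\Gamma(g(x))|^2}{|h|^{1+2\vartheta}}\,dh\,dx\lesssim\|\mathcal G\|_{L^2}^2.\tag{A.1}
$$

Let $h_0=(|g'(x)|/\mathcal G(x))^{1/\vartheta}$. The region $|h|\ge h_0$ contributes $O(\mathcal G(x)^2)$ to the outer integrand.

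For $|h|\le h_0$, the Cauchy–Schwarz inequality gives

$$|g(x+h)-g(x)|\le|h||g'(x)|+|h|^{1+\vartheta}\mathcal G(x)\le2|h||g'(x)|.$$

Choose $b$ with $\vartheta-\frac12<b<\min\{\vartheta,p-1\}$. For $|z|,|z'|\le1$,

$$|\Gamma(z')-\Gamma(z)|\lesssim\min\big\{|z'-z|^b,\ |z|^{b-1}|z'-z|\big\}.$$

Therefore the region $|h|\le h_0$ contributes $O\big(|g'(x)|^{2s}|g(x)|^{2b-2\vartheta}\big)$ for almost every $x$ with $g'(x)\neq0$.

Let $I$ be a component of $\{g'\ne0\}$, and let $m_I=\max_I|g'|$. The function $g$ is monotone on $I$, and $2b-2\vartheta>-1$. Hence

$$\int_I|g'|^{2s}|g|^{2b-2\vartheta}dx\le m_I^{2s-1}\int_{-1}^1|z|^{2b-2\vartheta}dz\lesssim m_I^{2s-1}.$$

There is an interval $I'\subset I$ on which $|g'|\ge m_I/2$ and $|g'|$ takes both values $m_I$ and $m_I/2$. Since $|g|\le1$, its length is at most $4/m_I$. Morrey's inequality on $I'$ gives

$$m_I\lesssim|I'|^{\vartheta-1/2}\|\mathcal G\|_{L^2(I')}.$$

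Thus $m_I^{2s-1}\lesssim\|\mathcal G\|_{L^2(I)}^2$. Summing over $I$ proves (A.1). ∎

## Appendix B. The local energy estimate

Let $n\ge3$ and $I=[t_0,t_1]$, and let $w$ be smooth with compact spatial support. The standard local energy estimate (see [14, 7]), in its scale-invariant form, states that

$$
\sup_{\rho>0}\rho^{-1/2}\|\partial w\|_{L^2(I\times\{|x|\le\rho\})}\lesssim\|\partial w(t_0)\|_{L^2}+\sum_{j\in\mathbb Z}2^{j/2}\|\Box w\|_{L^2(I\times\{2^j\le|x|\le2^{j+1}\})}.
$$

Suppose that $w$ is supported in $|x|\le\Theta$ and that $0<\alpha<1$. Summing over dyadic annuli gives

$$
\Theta^{\frac{\alpha-1}2}\||x|^{-\alpha/2}\partial w\|_{L^2(I\times\mathbb R^n)}\lesssim\|\partial w(t_0)\|_{L^2}+\Theta^{\frac{1-\alpha}2}\||x|^{\alpha/2}\Box w\|_{L^2(I\times\mathbb R^n)}.\tag{B.1}
$$

## References

[1] S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, *Invent. Math.* 145 (2001).

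[2] G. Bourdaud, M. Moussai, W. Sickel, Composition operators on Lizorkin–Triebel spaces, *J. Funct. Anal.* 259 (2010).

[3] M. Hamouda, M. A. Hamza, Improvement on the blow-up of the wave equation with the scale-invariant damping and combined nonlinearities, *Nonlinear Anal. Real World Appl.* 59 (2021).

[4] M. Hamouda, M. A. Hamza, A blow-up result for the wave equation with localized initial data: the scale-invariant damping and mass term with combined nonlinearities, arXiv preprint (2020).

[5] M. A. Hamza, On the blow-up of solutions to scale-invariant wave equations with damping and mass: beyond the positive discriminant restriction, arXiv:2604.06478.

[6] K. Hidano, K. Tsutaya, Global existence and asymptotic behavior of solutions for nonlinear wave equations, *Indiana Univ. Math. J.* 44 (1995).

[7] K. Hidano, C. Wang, K. Yokoyama, The Glassey conjecture with radially symmetric data, *J. Math. Pures Appl.* 98 (2012).

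[8] M. Ikeda, M. Sobajima, Sharp upper bound for lifespan of solutions to some critical semilinear parabolic, dispersive and hyperbolic equations via a test function method, *Nonlinear Anal.* 182 (2019).

[9] F. John, Blow-up for quasi-linear wave equations in three space dimensions, *Comm. Pure Appl. Math.* 34 (1981).

[10] S. Klainerman, Uniform decay estimates and the Lorentz invariance of the classical wave equation, *Comm. Pure Appl. Math.* 38 (1985).

[11] N.-A. Lai, H. Takamura, Nonexistence of global solutions of nonlinear wave equations with weak time-dependent damping related to Glassey's conjecture, *Differential Integral Equations* 32 (2019).

[12] N.-A. Lai, Z. Tu, Strauss exponent for semilinear wave equations with scattering space dependent damping, *J. Math. Anal. Appl.* 489 (2020).

[13] Ph. Laurençot, Ph. Souplet, On the growth of mass for a viscous Hamilton–Jacobi equation, *J. Anal. Math.* 89 (2003).

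[14] J. Metcalfe, C. D. Sogge, Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods, *SIAM J. Math. Anal.* 38 (2006).

[15] A. Palmieri, M. Reissig, Fujita versus Strauss – a never ending story, arXiv preprint (2017).

[16] A. Palmieri, Z. Tu, A blow-up result for a semilinear wave equation with scale-invariant damping and mass and nonlinearity of derivative type, *Calc. Var. Partial Differential Equations* 60 (2021).

[17] K. Tsutaya, Y. Wakasugi, On Glassey's conjecture for semilinear wave equations in Friedmann–Lemaître–Robertson–Walker spacetime, arXiv:2103.03746.

[18] N. Tzvetkov, Existence of global solutions to nonlinear massless Dirac system and wave equation with small data, *Tsukuba J. Math.* 22 (1998).

[19] J. Wirth, Solution representations for a wave equation with weak dissipation, *Math. Methods Appl. Sci.* 27 (2004).

[20] Y. Zhou, Blow up of solutions to the Cauchy problem for nonlinear wave equations, *Chinese Ann. Math. Ser. B* 22 (2001).
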